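\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D^{1,2}(\R^3)}
\newcommand{\Hr}{H^1_r(\R^3)}

\title[Critical Schr\"odinger-Poisson systems by minimization]{Schr\"odinger-Poisson systems at critical growth:\\ a proof by direct minimization}
\author{Claude}
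\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B25, 35B33, 35J61}
\keywords{Schr\"odinger-Poisson systems, direct method, critical growth}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Zhang, do \'O and Squassina on a Schr\"odinger-Poisson system with a general critical nonlinearity. One minimization over a weakly compact set yields positive solutions for small coupling, a ground state of the limit problem, and the convergence of the former to the latter. No Palais-Smale sequence, deformation or truncation is used.
\end{abstract}
\maketitle

\section{Introduction and main result}

\noindent
This note deals with positive solutions of the system
\begin{equation}\label{sp}
\begin{cases}
-\Delta u+u+\la\phi u=f(u)&\text{in }\R^3,\\
-\Delta\phi=\la u^2&\text{in }\R^3,
\end{cases}
\end{equation}
for small $\la>0$ and a continuous $f$ which may grow like $u^5$. The system governs the standing waves of a charged quantum field coupled with its own electrostatic potential $\phi$. Smallness of $\la$ is a natural restriction: for $f(u)=|u|^{p-2}u$ with $2<p\le3$, Ruiz \cite{Ruiz} showed that only the trivial solution exists when $\la$ is large.

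For subcritical nonlinearities of the type considered by Berestycki and Lions \cite{BL}, Azzollini, d'Avenia and Pomponio combined a truncation of the nonlocal term with the monotonicity trick to prove the following.

\begin{theoremletter}[see \cite{ADP}]
Let $g(s)=f(s)-s$ be continuous, with
\[
-\infty<\liminf_{s\to0^+}\frac{g(s)}s\le\limsup_{s\to0^+}\frac{g(s)}s<0,
\qquad \limsup_{s\to+\infty}\frac{g(s)}{s^5}\le0,
\]
and $\int_0^\xi g(s)\,\ud s>0$ for some $\xi>0$. Then \eqref{sp} has a positive radial solution for all small $\la>0$.
\end{theoremletter}

\noindent
Jeong and Seok \cite{JS} approached such problems through a perturbation theorem for functionals with mountain pass geometry. At critical growth, J.~Zhang \cite{Z} obtained a counterpart of Theorem~A by truncation, assuming the Ambrosetti-Rabinowitz condition. Zhang, do \'O and Squassina \cite{ZOS} dispensed with that condition (see \cite{ZOS2} for the fractional case). Their hypotheses are:
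\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$ vanishes on $(-\infty,0]$, and $f(s)/s\to0$ as $s\to0$;
\item[$(f_2)$] $\limsup_{s\to+\infty}f(s)/s^5\le1$;
\item[$(f_3)$] $f(s)\ge\mu s^{q-1}$ on $[0,\infty)$, for some $\mu>0$ and $q\in(2,6)$.
\end{itemize}
Let $\cS$ and $\cC_q$ be the largest constants for which
\[
\cS\|u\|_6^2\le\|\nabla u\|_2^2\ \text{ on }\cD,
\qquad
\cC_q\|u\|_q^2\le\|\nabla u\|_2^2+\|u\|_2^2\ \text{ on }H^1(\R^3).
\]
By a \emph{ground state} of the limit problem
\begin{equation}\label{lim}
-\Delta u+u=f(u),\qquad u\in H^1(\R^3),
\end{equation}
we mean a nontrivial solution whose energy is least among all nontrivial solutions, radial or not. Our purpose is to give a simpler proof of the main result of \cite{ZOS}.

\begin{theorem}\label{main}
Assume $(f_1)$-$(f_3)$ and
\begin{equation}\label{mu}
\mu>\left[\frac{3q-6}{2q\cS^{\frac32}}\right]^{\frac{q-2}2}\cC_q^{\frac q2}.
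\end{equation}
\begin{itemize}
\item[(i)] For some $\la_0>0$ and all $\la\in(0,\la_0)$, system \eqref{sp} has a positive solution $(u_\la,\phi_\la)$.
\item[(ii)] Every sequence $\la_n\to0$ in $(0,\la_0)$ has a subsequence along which $(u_{\la_n},\phi_{\la_n})\to(u,0)$ in $H^1(\R^3)\times\cD$, with $u$ a ground state of \eqref{lim}.
\end{itemize}
\end{theorem}

\noindent
The proof in \cite{ZOS} first shows that ground states of \eqref{lim} exist, that they lie at the mountain pass level, and that the radial ones form a compact set. It then estimates the gradient of the energy in an annulus around this set, and applies the local deformation method of Byeon and Jeanjean \cite{BJ} to a class of uniformly bounded paths. This produces a bounded Palais-Smale sequence.

None of these steps is needed here. Let $P_\la$ be the Poho\v zaev functional of \eqref{sp}. We minimize a functional which does not involve $f$, and which is three times the energy where $P_\la=0$, over the nonzero radial functions satisfying
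\[
P_\la(u)\le0,\qquad \|\nabla u\|_2^2\le\rho,
\]
for a fixed $\rho<\cS^{3/2}$. The second constraint deals with both difficulties of the problem. It makes $P_\la$ weakly lower semicontinuous in spite of the critical growth. It also makes the admissible set bounded, so that the nonlocal term is uniformly $O(\la^2)$ on it. A minimizer therefore exists. For small $\la$ the second constraint is inactive, and the implicit function theorem in two real variables shows that the minimizer is a solution. The argument includes the case $\la=0$, and this gives (ii).

Several ingredients come from earlier work. For scalar field equations, minimization under a Poho\v zaev inequality goes back to Shatah \cite{Sh}, and projecting a variation back onto the constraint is the usual device of the fibering method \cite{DP}; see \cite{ADS} for an abstract treatment of Poho\v zaev sets by deformation. For Schr\"odinger-Poisson systems with a subcritical power, Ruiz \cite{Ruiz} used a constraint generated by scaling, and Sun, Wu and Feng \cite{SWF} minimized on a bounded part of the Nehari manifold for small coupling. Recovering compactness below the Sobolev threshold from the Brezis-Lieb lemma is an idea found in \cite{BN}. The energy estimate through which \eqref{mu} enters is the one in \cite{ASM,ZOS}. What we add is the choice of a minimization problem for which these tools prove the whole theorem.

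\vskip0.1in
Section 2 sets up the functionals and lists the classical facts that we use.
Section 3 solves the minimization problem.
Section 4 shows that its minimizers are solutions and proves Theorem~\ref{main}.

\vskip0.1in
\noindent{\bf Notations.}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and $\|u\|^2:=\|\nabla u\|_2^2+\|u\|_2^2$.
\item $\Hr$ consists of the radial functions in $H^1(\R^3)$.
\item $\cD:=\{u\in L^6(\R^3):\nabla u\in L^2(\R^3)\}$, with norm $\|\nabla u\|_2$.
\item $F(s):=\int_0^sf(\tau)\,\ud\tau$, and $u^t(x):=u(x/t)$ denotes the dilation of $u$ by $t>0$.
\item $C$ denotes positive constants independent of $\la$.
\end{itemize}

\section{Preliminaries and functional setting}

\noindent
From now on $(f_1)$-$(f_3)$ and \eqref{mu} are in force. Then $0\le f(s)\le C(|s|+|s|^5)$, and for each $\e>0$ there is $C_\e>0$ such that, for all $s\in\R$,
\begin{align}
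6F(s)&\le 2s^2+Cs^6,\label{F1}\\
6F(s)&\le s^6+\e(s^2+s^6)+C_\e s^4.\label{F2}
\end{align}
We shall use the following classical results.

\begin{lemma}\label{facts}\leavevmode
\begin{itemize}
\item[(1)] {\rm(Strauss \cite{St})} The embedding $\Hr\hookrightarrow L^p(\R^3)$ is compact for $2<p<6$.
\item[(2)] {\rm(Brezis-Lieb \cite{BrL})} If $\{u_n\}$ is bounded in $L^6(\R^3)$ and $u_n\to u$ a.e., then
\[
\|u_n\|_6^6=\|u\|_6^6+\|u_n-u\|_6^6+o(1).
\]
\item[(3)] {\rm(Symmetrization \cite{LL})} If $0\le v\in H^1(\R^3)$, its symmetric decreasing rearrangement $v^*$ lies in $\Hr$, is equimeasurable with $v$, and satisfies $\|\nabla v^*\|_2\le\|\nabla v\|_2$.
\item[(4)] {\rm(Poho\v zaev identity \cite[Proposition 1]{BL})} Every weak solution $v$ of \eqref{lim} satisfies
\[
\|\nabla v\|_2^2+3\|v\|_2^2=6\int_{\R^3}F(v)\,\ud x.
\]
\item[(5)] {\rm(Strong maximum principle \cite[Theorem 8.19]{GT})} If $0\le v\in H^1(\R^3)\setminus\{0\}$ satisfies $-\Delta v+cv\ge0$ weakly for a constant $c>0$, then $v>0$.
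\end{itemize}
\end{lemma}

\noindent
The local boundedness of $v$, which \cite{BL} requires in (4), follows from the Brezis-Kato theorem \cite{BK} and elliptic regularity.

For $u\in H^1(\R^3)$, let $\psi_u:=\frac1{4\pi|x|}*u^2$ be the solution in $\cD$ of $-\Delta\psi=u^2$. Splitting the kernel at $|x|=1$ gives $0\le\psi_u\le C(\|u\|_4^2+\|u\|_2^2)$. Put
\[
A(u):=\|\nabla u\|_2^2,\qquad
V(u):=\int_{\R^3}\Big(F(u)-\frac{u^2}2\Big)\ud x,\qquad
B(u):=\frac14\int_{\R^3}\psi_uu^2\,\ud x=\frac14\|\nabla\psi_u\|_2^2.
\]
These functionals are of class $C^1$ on $H^1(\R^3)$. Since $(-\Delta)^{-1}$ is bounded from $L^{6/5}(\R^3)$ to $\cD$, we have $0\le B(u)\le C\|u\|^4$, and $B$ is continuous for the $L^{12/5}$ norm. By Lemma~\ref{facts}(1), $B$ is sequentially weakly continuous on $\Hr$.

For $\la\ge0$ the energy is
\[
\G_\la:=\tfrac12A-V+\la^2B.
\]
If $u$ is a critical point of $\G_\la$, then $(u,\la\psi_u)$ solves \eqref{sp}, and $I:=\G_0$ is the energy of \eqref{lim}. We also set
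\begin{equation}\label{PE}
P_\la:=A-6V+10\la^2B,\qquad E_\la:=A-2\la^2B=3\G_\la-\tfrac12P_\la .
\end{equation}
A change of variables gives
\begin{equation}\label{scal}
A(u^t)=tA(u),\quad V(u^t)=t^3V(u),\quad B(u^t)=t^5B(u),\quad
\frac{\ud}{\ud t}\G_\la(u^t)\Big|_{t=1}=\frac12P_\la(u).
\end{equation}
If $P_0(u)\le0$, then $A(u)+3\|u\|_2^2\le2\|u\|_2^2+C\|u\|_6^6$ by \eqref{F1}. Hence, by the Sobolev inequality,
\begin{equation}\label{bound}
\|u\|^2\le CA(u)^3\qquad\text{whenever }P_0(u)\le0.
\end{equation}
All that we need to know about the limit problem concerns the number
\[
m:=\inf\big\{A(u):u\in\Hr\setminus\{0\},\ P_0(u)\le0\big\}.
\]

\begin{lemma}\label{level}
We have $0<m<\cS^{3/2}$, and $I(v)\ge m/3$ for every nontrivial solution $v$ of \eqref{lim}.
\end{lemma}

\begin{proof}
Since $A(u)\le\|u\|^2$, \eqref{bound} gives $m>0$. If $0\le z\in\Hr$ and $\|z\|=1$, then by $(f_3)$
\[
\sup_{s\ge0}I(sz)\le\max_{s\ge0}\Big(\frac{s^2}2-\frac{\mu s^q}q\|z\|_q^q\Big)
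=\frac{q-2}{2q}\big(\mu\|z\|_q^q\big)^{-\frac2{q-2}}.
\]
By symmetrization, $\|z\|_q^q$ can be taken arbitrarily close to $\cC_q^{-q/2}$. So \eqref{mu} allows us to fix $z$ and $a\in(0,\cS^{3/2})$ with $\sup_{s\ge0}I(sz)<a/3$. Choose $s>0$ with $A(sz)=a$. Then $P_0(sz)=6I(sz)-2a<0$, and therefore $m\le a<\cS^{3/2}$.

Let $v$ be a nontrivial solution of \eqref{lim}. Testing with $\min\{v,0\}$ gives $v\ge0$, and $P_0(v)=0$ by Lemma~\ref{facts}(4). Thus $P_0(v^*)\le0$ by Lemma~\ref{facts}(3), and $3I(v)=A(v)\ge A(v^*)\ge m$.
\end{proof}

\section{The minimum level}

\noindent
Fix $\rho\in(m,\cS^{3/2})$ and let $\eta:=1-\rho^2\cS^{-3}\in(0,1)$. For $\la\ge0$ define
\[
\cN_\la:=\big\{u\in\Hr\setminus\{0\}:P_\la(u)\le0,\ A(u)\le\rho\big\},
\qquad c_\la:=\inf_{\cN_\la}E_\la,
\]
with $\inf\emptyset=+\infty$. Note that $c_0=m$ and $\cN_\la\subset\cN_0$. By \eqref{bound}, $\cN_0$ is bounded in $\Hr$. Hence there is a constant $K$ such that
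\begin{equation}\label{K}
A(u)\ge m\quad\text{and}\quad B(u)\le K\qquad\text{for all }\la\ge0\text{ and }u\in\cN_\la.
\end{equation}
The next lemma is the only compactness argument in the proof.

\begin{lemma}\label{compact}
Let $\la_n\to\la$ in $[0,\infty)$ and $u_n\in\cN_{\la_n}$. Along a subsequence, $u_n$ converges weakly in $\Hr$ to some $u\in\cN_\la$, and
\begin{equation}\label{key}
P_\la(u)+\eta\limsup_{n\to\infty}\|u_n-u\|^2\le0.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cN_0$ is bounded, we may assume that $u_n\to u$ weakly in $\Hr$, strongly in $L^4(\R^3)$ and a.e. Then $A(u)\le\rho$ and $B(u_n)\to B(u)$. With $Q(s):=s^6-6F(s)$ we have
\begin{equation}\label{split}
P_{\la_n}(u_n)=A(u_n)+3\|u_n\|_2^2-\|u_n\|_6^6+\int_{\R^3}Q(u_n)\,\ud x+10\la_n^2B(u_n).
\end{equation}
By \eqref{F2}, the functions $Q(u_n)+\e(u_n^2+u_n^6)+C_\e u_n^4$ are nonnegative. Fatou's lemma and the convergence in $L^4(\R^3)$ give
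\[
\int_{\R^3}Q(u)\,\ud x\le\liminf_{n\to\infty}\int_{\R^3}Q(u_n)\,\ud x+\e\sup_n\big(\|u_n\|_2^2+\|u_n\|_6^6\big),
\]
and the last term can be dropped, because $\e$ is arbitrary. Put $v_n:=u_n-u$. The first two terms on the right of \eqref{split} split by weak convergence, and the third by Lemma~\ref{facts}(2). Thus
\[
0\ge P_{\la_n}(u_n)\ge P_\la(u)+A(v_n)+3\|v_n\|_2^2-\|v_n\|_6^6+o(1).
\]
As $A(v_n)=A(u_n)-A(u)+o(1)\le\rho+o(1)$, the Sobolev inequality yields
\[
\|v_n\|_6^6\le\cS^{-3}A(v_n)^3\le(1-\eta)A(v_n)+o(1).
\]
This proves \eqref{key}, and in particular $P_\la(u)\le0$. If $u=0$, then \eqref{key} gives $\|u_n\|\to0$, contradicting $A(u_n)\ge m$. So $u\in\cN_\la$.
\end{proof}

\begin{proposition}\label{exist}
There is $\la_0>0$ such that, for each $\la\in[0,\la_0)$, the infimum $c_\la$ is attained and every minimizer $u_\la$ satisfies
\begin{equation}\label{strict}
10\la^2B(u_\la)<A(u_\la)<\rho.
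\end{equation}
Moreover, $A(u_\la)\to m$ as $\la\to0$.
\end{proposition}

\begin{proof}
Given $a\in(m,\rho)$, take $w\in\cN_0$ with $A(w)<a$, and then $t>1$ with $tA(w)<a$. By \eqref{scal}, $P_0(w^t)\le(t-t^3)A(w)<0$. So for all small $\la$ we have $w^t\in\cN_\la$ and $c_\la\le A(w^t)<a$. This shows that $\limsup_{\la\to0}c_\la\le m$. We can therefore choose $\la_0>0$ such that
\[
c_\la+2K\la^2<\rho\quad\text{and}\quad10K\la^2<m\qquad\text{for all }\la\in[0,\la_0).
\]
For these $\la$, the set $\cN_\la$ is nonempty, and it is sequentially weakly compact by Lemma~\ref{compact}. Since $E_\la=A-2\la^2B$ is sequentially weakly lower semicontinuous on $\Hr$, $c_\la$ is attained. By \eqref{K}, every minimizer satisfies
\[
10\la^2B(u_\la)<m\le A(u_\la)\le c_\la+2K\la^2<\rho,
\]
which gives both remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent
It remains to check that the constraints produce no Lagrange multiplier.

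\begin{proposition}\label{crit}
Let $\la\in[0,\la_0)$ and let $u$ minimize $E_\la$ on $\cN_\la$. Then $P_\la(u)=0$, and $u$ is a critical point of $\G_\la$ on $H^1(\R^3)$.
\end{proposition}

\begin{proof}
By \eqref{strict}, $A(u)<\rho$ and $\delta:=A(u)-10\la^2B(u)>0$. If $P_\la(u)<0$, then $u^t\in\cN_\la$ for all $t$ near $1$. This contradicts minimality, because $\frac{\ud}{\ud t}E_\la(u^t)|_{t=1}=\delta\ne0$. Hence $P_\la(u)=0$.

Fix $\varphi\in\Hr$. By \eqref{scal}, both $P_\la((u+s\varphi)^t)$ and $\G_\la((u+s\varphi)^t)$ are polynomials in $t$ whose coefficients are $C^1$ functions of $s\in\R$. Moreover,
\[
\frac{\ud}{\ud t}P_\la(u^t)\Big|_{t=1}=A(u)-18V(u)+50\la^2B(u)=3P_\la(u)-2\delta=-2\delta\neq0.
\]
The implicit function theorem gives a $C^1$ function $t(s)$, defined near $s=0$, such that $t(0)=1$ and $w_s:=(u+s\varphi)^{t(s)}$ satisfies $P_\la(w_s)=0$. For small $|s|$ we also have $w_s\ne0$ and $A(w_s)<\rho$, so $w_s\in\cN_\la$. By \eqref{PE},
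\[
3\G_\la(w_s)=E_\la(w_s)\ge E_\la(u)=3\G_\la(u).
\]
The chain rule and \eqref{scal} now give
\[
0=\frac{\ud}{\ud s}\G_\la(w_s)\Big|_{s=0}=\G_\la'(u)\varphi+\frac12P_\la(u)\,t'(0)=\G_\la'(u)\varphi.
\]
Finally, $\G_\la$ and $u$ are invariant under rotations, so the gradient of $\G_\la$ at $u$ in $H^1(\R^3)$ is radial. Taking it as $\varphi$ shows that it is zero.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{main}]
(i) For $\la\in(0,\la_0)$, let $u_\la$ be a minimizer from Proposition~\ref{exist}, and set $\phi_\la:=\la\psi_{u_\la}>0$. By Proposition~\ref{crit}, $(u_\la,\phi_\la)$ solves \eqref{sp}. Testing the first equation with $\min\{u_\la,0\}$ gives $u_\la\ge0$. Since $f\ge0$ and $\phi_\la$ is bounded, Lemma~\ref{facts}(5) applies with $c=1+\la\|\phi_\la\|_\infty$, and $u_\la>0$.

(ii) By \eqref{K}, $\|\nabla\phi_\la\|_2^2=4\la^2B(u_\la)\le4K\la^2\to0$ as $\la\to0$. Let $\la_n\to0$. By Lemma~\ref{compact}, a subsequence of $\{u_{\la_n}\}$ converges weakly to some $u\in\cN_0$, and \eqref{key} holds with $\la=0$. By Proposition~\ref{exist}, $A(u)\le\lim_nA(u_{\la_n})=m$, so $u$ minimizes $E_0=A$ on $\cN_0$. Proposition~\ref{crit} with $\la=0$ shows that $u$ solves \eqref{lim} and that $P_0(u)=0$. Then \eqref{key} gives $u_{\la_n}\to u$ strongly in $H^1(\R^3)$. Since $I(u)=A(u)/3=m/3$, Lemma~\ref{level} shows that $u$ is a ground state.
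\end{proof}

\end{document}
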